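\documentclass[aps,prb,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Loss-protected gravitational states at zero-energy resonances of hydrogen on helium films}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a helium film is thinned through a zero-energy resonance, the lowest gravitational state of a hydrogen atom above it is predicted to become an adsorbed state, with every other level moving down by one place. We prove that this is only the first of an infinite sequence of regimes. The regime is selected by the loss parameter $\kappa=l_g\im(1/a)$, where $a$ is the complex scattering length and $l_g$ the gravitational length. The spectrum has exactly one exceptional point per level. The corresponding critical losses $\kappa_n$ satisfy $\lambda_n<\kappa_n^2<\Lambda_{n+1}$, where $-\lambda_n$ and $-\Lambda_n$ are the zeros of the Airy function and of its derivative. For $\kappa_N<\kappa<\kappa_{N+1}$, the $N$ lowest levels return to their initial positions, level $N+1$ becomes adsorbed, and only the levels above it move down. We obtain two-sided bounds on the largest shift and width of each protected level; both bounds decrease as the loss grows. The results are exact for a surface of zero range. For a van der Waals--Casimir potential of range $l$ with any number of inelastic channels, they hold for any fixed set of levels with an error $O(l/l_g)$. The regime can be read off from the energy at which the sticking probability peaks.
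\end{abstract}

\maketitle

\section{Introduction}

A slow particle above a horizontal mirror occupies gravitational quantum states (GQS), as observed with neutrons~\cite{nesvizhevsky2002}. For an atom, the surface normally shifts all low-lying levels by the same small amount $mga$, where $a$ is the complex scattering length~\cite{voronin2011}. Corrections to this rule are known in the effective-range approximation~\cite{crepin2017}. Hydrogen above a helium film is special because the substrate attraction, and hence $a$, can be tuned by the film thickness $d$~\cite{hijmans1992,carraro1992}.

Karakhanyan \emph{et al.}~\cite{karakhanyan2025} found that $a$ diverges at $d\approx6.1$ and $1.8$~nm for a conducting substrate. They predicted a complete restructuring of the GQS there. At resonance the levels are given by the zeros of $\Ai'$, and on further thinning the lowest level dives into the surface well while the others move down. They treated ripplon emission to all orders in the sticking probability, but obtained the level diagram for a real potential. The spectrum for a general lossless boundary was also studied by Sung \emph{et al.}~\cite{sung2025}.

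This restructuring is a case of the Zeldovich effect~\cite{zeldovich1960}. In exotic atoms, absorption is known to produce degeneracies and to suppress the effect~\cite{kok1980,gal1996,massimino2026}. Loss therefore has to be included in the level diagram itself. The eigenvalue equation that results also describes radio waves over a sphere with a surface impedance~\cite{fock1965,hill1980}. Its Riccati form, the occurrence of double roots, and the emergence of one root as a surface wave are familiar in that field, where the roots are followed numerically or asymptotically.

Here we determine the level diagram for every loss strength, with proofs valid for all levels. We find all degeneracies, establish their order, identify the level that dives, and bound the shifts and widths of the levels below it. The diagram of Ref.~\cite{karakhanyan2025} turns out to hold for $\kappa<\kappa_1$, where $1.63<\kappa_1<1.74$, and to fail for all larger $\kappa$.

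Section~II reduces the atom--surface problem to a boundary condition and estimates the error. Section~III locates the critical losses and derives the restructuring rule. Section~IV treats shifts, widths and sticking. Section~V describes experimental signatures, and Sec.~VI concludes.

\section{Theoretical Framework}

\subsection{Scales and combined potential}

The gravitational scales for hydrogen are $l_g=(\hbar^2/2m^2g)^{1/3}\approx5.87~\mu$m and $\varepsilon_g=mgl_g\approx0.602$~peV. The surface potential has a range $l\sim20$~nm, so that $\delta=l/l_g\approx3\times10^{-3}$. We write the complex energy and the width as
\begin{equation}
E=\varepsilon_g\lambda,\qquad \lambda=x-iy,\qquad \Gamma=2\varepsilon_g y .
\end{equation}

As in Ref.~\cite{karakhanyan2025}, ripplon emission is described by an operator $-i\hat W$ with $\hat W\ge0$. We place a hard wall at $z=0$, deep inside the repulsive core, and set $r=z/l$. Near a critical thickness $d_c$ the Schr\"odinger equation is
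\begin{equation}\label{full}
-\psi''+U\psi+\delta B\psi+\delta^2(\delta r-\lambda)\psi=0,\qquad \psi(0)=0,\qquad B=V-iW .
\end{equation}
Here $U$ is the surface potential at $d_c$, $\delta V$ is its change with thickness, and $\delta W$ is the inelastic operator, all in units of $\hbar^2/2ml^2$. We assume the following.

(a) $U$ and $V$ are real and bounded by $C(1+r)^{-4}$, which allows the Casimir tail.

(b) $W\geq 0$ has a bounded kernel of compact support. It may contain any number of channels. The exponentially decaying ripplon form factors are thus cut off at a finite distance.

(c) $U$ has a zero-energy resonance: there is a solution of $\varphi''=U\varphi$ with $\varphi(0)=0$ and $\varphi(\infty)=1$. Then $\varphi'(0)\ne0$ and $\varphi-1=O(r^{-2})$.

The surface enters the spectrum through the single number
\begin{equation}\label{hdef}
h=\xi-i\kappa=\langle\varphi|B|\varphi\rangle .
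\end{equation}
The detuning $\xi$ is proportional to $d-d_c$ near the resonance and decreases as the film is thinned. The loss $\kappa$ is nonnegative. In physical units $\kappa=\langle\varphi|\hat W|\varphi\rangle/\varepsilon_gl_g$, with the integrals taken over $z$.

\subsection{Boundary condition with loss}\label{sec:bc}

We show that the eigenvalues of Eq.~(\ref{full}) are the zeros of an analytic function
\begin{equation}\label{J}
J(\lambda)=\Ai'(-\lambda)-h\Ai(-\lambda)+O(\delta),
\end{equation}
where the error is uniform for bounded $\lambda$ and for fixed bounds in (a) and (b). Limits of this kind are well known for local potentials~\cite{seba1985}. We give the derivation because gravity, the tail and the nonlocal loss occur together.

Let $\zeta=\delta r$ and $A(\zeta)=\Ai(\zeta-\lambda)$. Up to a factor, a solution that decays at infinity obeys
\begin{equation}\label{volterra}
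\psi(r)=A(\delta r)+\int_r^\infty G(r,r')\,[(U+\delta B)\psi](r')\,dr' .
\end{equation}
The kernel solves Eq.~(\ref{full}) with $U=B=0$, with $G=0$ and $\partial_rG=-1$ at $r=r'$. Put $\omega(\zeta)=(1+\zeta)^{-1/4}\exp(-\frac23\zeta^{3/2}+x\zeta^{1/2})$. The Airy asymptotics~\cite{dlmf} give
\[
|A|\le C\omega,\qquad |G(r,r')|\,\omega(\delta r')\le C(r'-r)\,\omega(\delta r).
\]
In the norm $\sup|\psi|/\omega$, the $j$th iterate of the $U$ term is bounded by $(C\int r|U|dr)^j/j!$, and the $B$ term is $O(\delta)$. For small $\delta$, Eq.~(\ref{volterra}) therefore has a unique solution. It satisfies $|\psi|\le C\omega$ and is analytic in $\lambda$ and $B$.

For $r\le r'\le1/\delta$ we have $G=r'-r+O(\delta^2r'^3)$. Also $\varphi=1+\int_r^\infty(r'-r)U\varphi\,dr'$. Hence $e=\psi-A(0)\varphi$ satisfies
\[
e(r)=O\big(\delta(1+r)\big)+\int_r^{1/\delta}(r'-r)U(r')e(r')\,dr' ,\qquad r\le1/\delta .
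\]
Since $\int r(1+r)|U|dr<\infty$, Gronwall's inequality gives $e=O(\delta(1+r))$.

Now let $S''=(\zeta-\lambda)S$ with $S(0)=1$ and $S'(0)=0$, and put $\chi=\varphi-1+S(\delta r)$. Green's identity for $\psi$ and $\chi$ reads
\begin{equation}\label{green}
\varphi'(0)\psi(0)=-\delta A'(0)+\delta\int\chi B\psi\,dr+\int\psi\,\big[U(S-1)+\delta^2(\delta r-\lambda)(\varphi-1)\big]dr .
\end{equation}
The term $-\delta A'(0)$ is the Wronskian at infinity. We have $S-1=O(\delta^2r^2)$ for $r\le1/\delta$, and $S\psi$ is bounded everywhere. The last integral is therefore $O(\delta^2)$. By the estimate of $e$, the first integral is $hA(0)+O(\delta)$. Thus $J=-\varphi'(0)\psi(0)/\delta$ satisfies Eq.~(\ref{J}).

In the limit $\delta\to0$, the surface acts as the boundary condition $d\psi/d\zeta=h\psi$ at $\zeta=0$. This identifies $h=-l_g/a$ and $\kappa=l_g\im(1/a)$. The eigenvalue equation becomes
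\begin{equation}\label{F}
F(\lambda)\equiv\frac{\Ai'(-\lambda)}{\Ai(-\lambda)}=h .
\end{equation}
We analyze Eq.~(\ref{F}) exactly and return to finite $\delta$ in Sec.~\ref{sec:finite}.

\subsection{Properties of the eigenvalue equation}

The poles $\lambda_n$ and zeros $\Lambda_n$ of $F$ are real and interlace, $0<\Lambda_1<\lambda_1<\Lambda_2<\dots$. The poles are the ordinary GQS energies. The Airy equation and the Hadamard product of $\Ai$ give
\begin{equation}\label{riccati}
F'=\lambda+F^2=\sum_j\frac1{(\lambda_j-\lambda)^2},\qquad F''=1+2FF' .
\end{equation}
Write $F=v-iu$, so that $\lambda$ is an eigenvalue when $v=\xi$ and $u=\kappa$. Then
\begin{gather}
u=y\sum_j|\lambda_j-\lambda|^{-2},\label{usum}\\
\partial_yu=x+v^2-u^2=\re F',\qquad \partial_xu=-\partial_yv=y+2uv=-\im F'.\label{CR}
\end{gather}
For $\kappa>0$, all eigenvalues thus have $y>0$. Both $u$ and $F'$ tend to zero as $x\to-\infty$ with $y$ bounded. For large $|\lambda|$ in any half-plane $x\le{\rm const}$,
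\begin{equation}\label{asym}
F=-\sqrt{-\lambda}+\frac1{4\lambda}+O(|\lambda|^{-5/2}).
\end{equation}

A simple root moves according to
\begin{equation}\label{flow}
\frac{d\lambda}{dh}=\frac1{\lambda+h^2}.
\end{equation}
The right side is small for large $|\lambda|$, so no root escapes to infinity at finite $h$. A root can therefore be continued along any path until it meets a zero of $F'$. For large $|h|$ there is exactly one root near each pole, and Eq.~(\ref{flow}) gives
\begin{equation}\label{local}
\lambda^{(n)}(h)=\lambda_n-\frac1h+\frac{\lambda_n}{3h^3}-\frac1{4h^4}+O(h^{-5}).
\end{equation}
We label a level by its limit $\lambda_n$ on the thick-film side, $\xi\to+\infty$.

\section{Zero-energy resonances and spectrum restructuring}

\subsection{Critical loss strengths}

Two levels coalesce where $F'=0$. There $F''=1$, so the root is exactly double. Since the decaying solution is unique, this is an exceptional point.

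\medskip\noindent\textbf{Result 1.} \emph{The exceptional points with $\kappa\ge0$ form a single sequence $h_n=\xi_n-i\kappa_n$, $n=1,2,\dots$, with $\xi_n<0$ and double eigenvalues $\mu_n=x_n-iy_n=-h_n^2$. For every $n$,}
\begin{equation}\label{interlace}
\lambda_n<x_n<\kappa_n^2<\lambda_n+\frac{3\sqrt3\,\pi}{16\sqrt{\lambda_n}}<\Lambda_{n+1}.
\end{equation}
\emph{In particular, the $\kappa_n$ increase strictly. As $n\to\infty$,}
\begin{equation}\label{largen}
\kappa_n^3=\frac{3\pi n}2+o(1),\qquad 2y_n=\frac{\ln(12\pi n)+o(1)}{\kappa_n}.
\end{equation}

\emph{Derivation.} On the real axis $F'>0$, so we may assume $y>0$. We study the larger set on which $F'=-t$ with real $t\ge0$. On this set Eq.~(\ref{CR}) gives $v=-y/2u<0$. Define
\[
X=x+v^2=u^2-t,\qquad q=-2vt=yt/u\ge0 .
\]
Then $F''=1+q+2iut$, and $D\equiv|F''|^2=(1+q)^2+4u^2t^2\ge1$. The set therefore consists of disjoint smooth arcs parametrized by $t$. From $d\lambda/dt=-1/F''$ and $dF/dt=t/F''$ we obtain
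\begin{equation}\label{arc}
\frac{dx}{dt}=-\frac{1+q}D,\qquad \frac{dy}{dt}=-\frac{2ut}D,\qquad \frac{du}{dt}=\frac{2ut^2}D,\qquad \frac{dX}{dt}=-\frac{(1+q)^2}D .
\end{equation}

As $t$ decreases, $y$ grows and $|d\lambda/dt|\le1$. Each arc thus continues to $t=0$, where it ends at a zero of $F'$. As $t$ increases, $x$ and $y$ decrease. The arc cannot reach the real axis at finite $t$, because $F'$ is positive or infinite there. It cannot run to $x=-\infty$, because $F'\to0$ there. It must therefore converge to a pole as $t\to\infty$.

Near $\lambda_n$ we have $F'=(\lambda-\lambda_n)^{-2}+O(1)$. Exactly one arc reaches this pole from below, and it does so vertically, with $\lambda\simeq\lambda_n-i/\sqrt t$. Call this arc $\mathcal A_n$ and its other end $\mu_n$. This gives a one-to-one correspondence between the poles and the zeros of $F'$ with $y>0$.

At the pole, $x$ and $X$ tend to $\lambda_n$. At $\mu_n$ we have $u=\kappa_n$ and $X=x_n+\xi_n^2=\kappa_n^2$. By Eq.~(\ref{arc}), the points of $\mathcal A_n$ with $0<t<\infty$ satisfy
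\begin{equation}\label{onarc}
\lambda_n<x<x_n,\qquad 0<y<y_n,\qquad u>\kappa_n,\qquad \lambda_n<X<\kappa_n^2 .
\end{equation}
Integration of Eq.~(\ref{arc}) gives two exact relations,
\begin{gather}
\kappa_n^2-\lambda_n=\int_0^\infty\frac{dt}{1+[2ut/(1+q)]^2},\label{kint}\\
y=\int_u^\infty\frac{du'}{u'^2-X(u')}\qquad\text{on }\mathcal A_n .\label{yint}
\end{gather}

Since $X>0$, Eq.~(\ref{arc}) gives $|dy/dt|<1/(2ut)<1/(2t^{3/2})$, and so $y<t^{-1/2}$. Define $\theta\in(0,\pi/2)$ by $\sqrt t=u\sin\theta$, so that $\sqrt X=u\cos\theta$. Then $q<\sin\theta$ and
\[
\frac{2u}{1+q}>\frac{2\sqrt X}{\cos\theta\,(1+\sin\theta)}>\frac{8\sqrt{\lambda_n}}{3\sqrt3}.
\]
Inserting this in Eq.~(\ref{kint}) gives the upper bound on $\kappa_n^2$ in Eq.~(\ref{interlace}).

For the last inequality in Eq.~(\ref{interlace}), apply Sturm comparison to $\Ai(-x)$ between its zero $\lambda_n$ and its next extremum $\Lambda_{n+1}$:
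\[
\frac{\pi}{2\sqrt{\Lambda_{n+1}}}<\Lambda_{n+1}-\lambda_n<\frac{\pi}{2\sqrt{\lambda_n}} .
\]
Since $\lambda_n\ge2.338$, the right inequality gives $\Lambda_{n+1}<1.44\lambda_n$. The left one then gives $\Lambda_{n+1}-\lambda_n>1.3/\sqrt{\lambda_n}$, whereas $3\sqrt3\pi/16<1.03$.

To obtain Eq.~(\ref{largen}), put $t=s/\sqrt{\lambda_n}$ in Eq.~(\ref{kint}). The integrand is below $1/(1+s^2)$ and tends to $1/(1+4s^2)$. Hence $\kappa_n^2=\lambda_n+[\pi/4+o(1)]/\sqrt{\lambda_n}$. The first formula follows from $\lambda_n^{3/2}=\frac{3\pi}2(n-\frac14)+O(1/n)$~\cite{dlmf}.

Finally, split $y_n=\int_0^\infty(2ut/D)\,dt$ at $t=1$. Up to relative errors $O(\lambda_n^{-1/2})$, we may put $u^2=\lambda_n$ and $q=0$ for $t<1$, and $u^2=\lambda_n+t$ and $D=4u^2t^2$ for $t>1$. This gives
\[
\sqrt{\lambda_n}\,y_n=\tfrac14\ln(1+4\lambda_n)+\arsinh\sqrt{\lambda_n}+o(1),
\]
which is the second formula. \hfill$\square$

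\medskip
A sharper lower bound follows by keeping only $t<1$ in Eq.~(\ref{kint}), where $u^2<\kappa_n^2+1$:
\begin{equation}\label{lower}
\kappa_n^2>\lambda_n+\frac{\arctan\tau}{\tau},\qquad \tau=2\sqrt{\kappa_n^2+1}.
\end{equation}
The right side decreases with $\tau$, so we may insert the upper bound on $\kappa_n^2$. Table~\ref{tab} lists the resulting intervals. It also corrects the lossless threshold levels of Ref.~\cite{karakhanyan2025}. The values tabulated there equal $0.602\lambda_n$ and are not zeros of $\Ai'$. The relative shift depends on $n$ and is not uniformly $-39.8\%$.

\begin{table}[h]
\caption{Ordinary levels, lossless threshold levels, and intervals for the critical losses from Eqs.~(\ref{interlace}) and (\ref{lower}).}\label{tab}
\begin{tabular}{c|c|c|c|c}
\hline
$n$ & $\lambda_n$ & $\Lambda_n$ & Shift at $\xi=\kappa=0$ & Interval containing $\kappa_n$\\
\hline
1 & 2.3381 & 1.0188 & $-56.4\%$ & $(1.63,\,1.74)$\\
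2 & 4.0879 & 3.2482 & $-20.5\%$ & $(2.09,\,2.15)$\\
3 & 5.5206 & 4.8201 & $-12.7\%$ & $(2.40,\,2.45)$\\
4 & 6.7867 & 6.1633 & $-9.2\%$ & $(2.65,\,2.68)$\\
\hline
\end{tabular}
\end{table}

\subsection{Barriers in the complex energy plane}

When the thickness varies, each eigenvalue moves on a curve $u=\kappa$. To see where it goes, we construct lines that it cannot cross. We claim that
\begin{align}
&u<\kappa_n &&\text{for } x=x_n,\ 0<y<y_n,\label{b1}\\
&u>\kappa_n &&\text{for } x=x_n,\ y>y_n,\label{b2}\\
&u<\kappa_n &&\text{for } y=y_n,\ x<x_n .\label{b3}
\end{align}

On the line $x=x_n$, the function $\sigma(y)=u/y$ decreases strictly by Eq.~(\ref{usum}). Also $2\xi_n\sigma(y_n)=-1$. Equation~(\ref{CR}) can therefore be written as
\begin{align*}
\partial_y(v-\xi_n)+2u\,(v-\xi_n)&=y\,[\sigma(y)/\sigma(y_n)-1],\\
\partial_y(u-\kappa_n)+(u+\kappa_n)(u-\kappa_n)&=v^2-\xi_n^2 .
\end{align*}
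Both $v-\xi_n$ and $u-\kappa_n$ vanish at $y_n$. The first right side has the sign of $y_n-y$. Integrating from $y_n$ with a positive integrating factor gives $v<\xi_n<0$ on both sides of $y_n$. The second right side is then positive, so $u-\kappa_n$ has the sign of $y-y_n$. This proves Eqs.~(\ref{b1}) and (\ref{b2}).

Suppose that Eq.~(\ref{b3}) fails. Since $u\to0$ as $x\to-\infty$, the restriction of $u$ to this half-line has a maximum at some $x<x_n$, with $u\ge\kappa_n$. There $\partial_xu=0$, so $F'$ is real, and $\partial_x^2u=-\im F''=2uF'\le0$. The point thus lies on an arc $\mathcal A_j$. Since $x<x_n<\lambda_{n+1}$, we have $j\le n$, and Eq.~(\ref{onarc}) excludes $j=n$. For $j<n$ we have $X<\lambda_n$ on $\mathcal A_j$, while $X>\lambda_n$ on $\mathcal A_n$. Applying Eq.~(\ref{yint}) to both arcs gives
\[
y<\int_{\kappa_n}^\infty\frac{du'}{u'^2-\lambda_n}<y_n .
\]
This contradicts $y=y_n$ and proves Eq.~(\ref{b3}).

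We now have two barriers for each $n$. For $\kappa>\kappa_n$, no eigenvalue can leave the region
\[
Q_n=\{x<x_n,\ 0<y<y_n\}.
\]
For $\kappa<\kappa_n$, no eigenvalue can cross the wall $\mathcal T_n$ formed by $\mathcal A_n$ and the half-line $x=x_n$, $y\ge y_n$. This wall runs from $\lambda_n$ to infinity within the strip $\lambda_n\le x\le x_n$, so different walls are disjoint.

\subsection{Evolution of the bound state spectrum}

Set $\kappa_0=0$.

\medskip\noindent\textbf{Result 2.} \emph{Let $\kappa_N<\kappa<\kappa_{N+1}$, and let $\xi$ decrease from $+\infty$ to $-\infty$. The branches $\lambda^{(n)}$ never meet, and they exhaust the spectrum. As $\xi\to-\infty$,}
\begin{equation}\label{rule}
\begin{aligned}
&\lambda^{(n)}\to\lambda_n &&\text{for } n\le N &&\text{(protected levels)},\\
&\lambda^{(n)}=-h^2-\frac1{2h}+O(h^{-4}) &&\text{for } n=N+1 &&\text{(adsorbed level)},\\
&\lambda^{(n)}\to\lambda_{n-1} &&\text{for } n\ge N+2 &&\text{(shifted levels)}.
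\end{aligned}
\end{equation}

\emph{Derivation.} The path of $h$ avoids all exceptional points. Every root therefore continues for all $\xi$ and stays simple. As $\xi\to\pm\infty$ we have $F\to\infty$, so the root tends to a pole or to infinity. By Eq.~(\ref{local}), exactly one root approaches each pole at each end of the sweep. It does so tangentially to the real axis, from the left for $\xi\to+\infty$ and from the right for $\xi\to-\infty$.

\emph{Protected levels.} Consider the half-plane $\kappa>\kappa_n$. For large $|h|$ in it, the root (\ref{local}) lies in $Q_n$, and it stays there under continuation. The function $\re\sqrt\lambda$ increases with $x$ and $y$, and $\sqrt{\mu_n}=\kappa_n+i\xi_n$. Hence $\re\sqrt\lambda<\kappa_n$ in $Q_n$. Since $ih=\kappa+i\xi$,
\begin{equation}\label{gap}
|\lambda+h^2|=|\sqrt\lambda-ih|\,|\sqrt\lambda+ih|>\kappa^2-\kappa_n^2>0 .
\end{equation}
This root thus meets no singularity in the half-plane. By the monodromy theorem it is single valued there. The part of the half-plane with large $|h|$ is connected, so Eq.~(\ref{local}) holds throughout that part. In particular, $\lambda^{(n)}\to\lambda_n$ as $\xi\to-\infty$.

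\emph{Shifted levels.} For $n\ge N+2$, the branch starts between the walls $\mathcal T_{n-1}$ and $\mathcal T_n$ and can cross neither. Between them $u\to\infty$ as $y\to\infty$, by Eq.~(\ref{asym}). The branch is therefore bounded and ends at $\lambda_{n-1}$ or $\lambda_n$. It would have to reach $\lambda_n$ from the right of $\mathcal T_n$, which is impossible. It ends at $\lambda_{n-1}$.

\emph{Adsorbed level.} Branch $N+1$ stays to the left of $\mathcal T_{N+1}$, so it cannot end at $\lambda_{N+1}$ or at a higher pole. The lower poles are taken by the protected branches. It therefore goes to infinity with $x\le x_{N+1}$. Solving Eq.~(\ref{asym}) for $\lambda$ gives the stated form.

\emph{Completeness.} The walls confine any root to a half-plane $x\le{\rm const}$. There $\re F\le o(1)$ at infinity, by Eq.~(\ref{asym}). As $\xi\to+\infty$ the root must therefore tend to a pole, so it is one of the $\lambda^{(n)}$. \hfill$\square$

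\medskip
The strip $\kappa_N<\kappa<\kappa_{N+1}$ contains no exceptional point, so the rule also holds if $\kappa$ varies within it during the sweep. The diagram of Ref.~\cite{karakhanyan2025} is the case $N=0$. For strong loss, Eq.~(\ref{largen}) gives $N=2\kappa^3/3\pi+O(1)$.

\subsection{Finite range of the surface potential}\label{sec:finite}

Fix $\kappa$ different from all $\kappa_n$, a bounded interval of $\xi$, and finitely many branches. These roots of Eq.~(\ref{F}) are uniformly simple. By Eq.~(\ref{J}) and Rouch\'e's theorem, each has exactly one eigenvalue of Eq.~(\ref{full}) within $O(\delta)$ of it. The interval of $\xi$ can be taken long enough for the limits in Eq.~(\ref{rule}) to be approached as closely as desired. The rule therefore holds for Eq.~(\ref{full}) when $\delta$ is small enough.

The exceptional points persist as well. Let $\xi$ and $\kappa$ multiply fixed shapes of $V$ and $W$. By analyticity, the error in Eq.~(\ref{J}) remains $O(\delta)$ after differentiation. At $\delta=0$, the system $J=\partial_\lambda J=0$ has the Jacobian $\Ai(-\mu_n)^2F''(\mu_n)\ne0$ with respect to $(\lambda,h)$. The implicit function theorem then gives an exceptional point of Eq.~(\ref{full}) within $O(\delta)$ of each $h_n$. These error estimates are for fixed $n$ and are not uniform as $n\to\infty$.

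\section{Inelastic effects at arbitrary loss}

\subsection{Shifts and widths}

\noindent\textbf{Result 3.} \emph{Let $\kappa>\kappa_n$. Let $M$ denote either the largest displacement $\sup_\xi|\lambda^{(n)}-\lambda_n|$ or the largest half-width $\sup_\xi\Gamma_n/2\varepsilon_g$. Then}
\begin{equation}\label{bounds}
\frac1{\sqrt{\lambda_n}}\artanh\frac{\sqrt{\lambda_n}}\kappa<M\le\frac1{\kappa_n}\artanh\frac{\kappa_n}\kappa .
\end{equation}
\emph{Moreover, $\Gamma_n<2\varepsilon_gy_n$ for all $\xi$ and all $\kappa>\kappa_n$, and this constant cannot be lowered.}

\emph{Derivation.} Integrate Eq.~(\ref{flow}) at fixed $\xi$ from infinite loss down to $\kappa$. By Eq.~(\ref{gap}),
\[
y\le|\lambda^{(n)}-\lambda_n|<\int_\kappa^\infty\frac{d\kappa'}{\kappa'^2-\kappa_n^2},
\]
which is the upper bound. The arc $\mathcal A_n$ starts on the branch (\ref{local}) and has $u>\kappa_n$ up to its end. Its point with $u=\kappa$ therefore equals $\lambda^{(n)}$ for some $\xi$. Equation~(\ref{yint}) with $X>\lambda_n$ gives the lower bound. Finally, $\lambda^{(n)}$ lies in $Q_n$, and the point just used tends to $\mu_n$ as $\kappa\to\kappa_n$. \hfill$\square$

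\medskip
Both sides of Eq.~(\ref{bounds}) decrease with $\kappa$ and behave as $1/\kappa$. Stronger absorption thus keeps a protected level closer to its ordinary position and lengthens its shortest lifetime. This is a continuous Zeno effect, of the kind seen for lossy atom pairs~\cite{bosch2022}.

For example, at $\kappa=3$ the largest width of the ground state lies between $0.73\varepsilon_g$ and $0.77\varepsilon_g$. Its lifetime exceeds $1.4$~ms throughout the resonance. The golden rule with the lossless resonant wave function would give $2\kappa\varepsilon_g/\Lambda_1\approx5.9\varepsilon_g$.

There is a companion bound for high levels. Equation~(\ref{CR}) gives $\partial_yu\ge x-u^2$, and $u\ge0$ at $y=0^+$. Hence $u\ge\sqrt x\tanh(\sqrt x\,y)$ for $x>0$, and every eigenvalue with $x>\kappa^2$ obeys
\begin{equation}
\Gamma\le\frac{2\varepsilon_g}{\sqrt x}\artanh\frac\kappa{\sqrt x}.
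\end{equation}

\subsection{Spectrum at the critical thickness}

\noindent\textbf{Result 4.} \emph{At $\xi=0$, the energy $\re\lambda^{(n)}$ increases strictly from $\Lambda_n$ to $\lambda_n$ as $\kappa$ goes from $0$ to $\infty$. For large $\kappa$,}
\begin{equation}\label{crit}
\re\lambda^{(n)}=\lambda_n-\frac1{4\kappa^4}+O(\kappa^{-6}),\qquad \Gamma_n=\frac{2\varepsilon_g}\kappa+O(\kappa^{-3}).
\end{equation}

\emph{Derivation.} By Result 1, the quadrant $\xi\ge0$, $\kappa\ge0$ contains no exceptional point. The root equal to $\Lambda_n$ at $h=0$ is therefore single valued in it. For real $h\to+\infty$ this root tends to $\lambda_n$, because $F$ increases from $0$ to $+\infty$ on $[\Lambda_n,\lambda_n)$. It thus coincides with (\ref{local}) for all large $|h|$ in the quadrant, which gives Eq.~(\ref{crit}). On the line $h=-i\kappa$, Eq.~(\ref{flow}) gives $dx/d\kappa=y/|\lambda-\kappa^2|^2>0$. \hfill$\square$

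\medskip
The zeros of $\Ai'$ are therefore reached only without loss. Any loss reduces the shift of every level.

\subsection{Sticking probability}

Apply the same boundary condition to an atom of normal energy $\varepsilon_gk^2$ in the absence of gravity. The reflection amplitude is $(ik+h)/(ik-h)$, and the sticking probability is
\begin{equation}\label{stick}
s(k)=\frac{4k\kappa}{\xi^2+(k+\kappa)^2}.
\end{equation}
At $\xi=0$ this is the resonant profile of Ref.~\cite{karakhanyan2025}. It reaches unity at
\begin{equation}
E_*=\varepsilon_g\kappa^2=\frac{\hbar^2}{2m}\Big[\im\frac1a\Big]^2 .
\end{equation}
Results 1 and 2 now give a criterion with no model parameter:
\begin{equation}\label{criterion}
\text{level $n$ is protected if } E_*\ge\varepsilon_g\Lambda_{n+1},\qquad \text{and is not protected if } E_*\le\varepsilon_g\lambda_n .
\end{equation}
The number of protected levels thus equals the number of ordinary GQS below the sticking peak, or is smaller by one. The ground state becomes protected at $E_*/k_B\approx20$~nK.

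\section{Experimental observability and applications}

We have not computed $\kappa$ for a realistic film. The following estimate, which is not used above, indicates that it need not be small. Take the tail $-C_4/(z+d)^4$ with $l=\sqrt{2mC_4}/\hbar$, and represent the helium surface by a small complex scattering length $b$ with $\im b=-\beta$. The zero-energy solution gives $a=l\cot[l/(d+b)]$, measured from the substrate. Near a resonance at $d+\re b=R$, we obtain
\[
\xi\simeq l_g(d-d_c)/R^2,\qquad \kappa\simeq l_g\beta/R^2 .
\]
For $R\approx6$~nm, the threshold $\kappa_1$ is reached at a loss length of only $\beta\approx0.01$~nm. The same estimate shows that the mean thickness must be controlled on the scale of $0.01$~nm.

\textbf{Sticking peak}: A measurement of $E_*$ determines $\kappa$. Equation~(\ref{criterion}) then predicts which levels are protected, without a model of the ripplon coupling.

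\textbf{Gravitational state spectroscopy}: In spectra taken at a series of thicknesses, the lines of the $N$ lowest levels stay within the bounds (\ref{bounds}). Level $N+1$ leaves the ladder, and its width grows as $4\kappa|\xi|\varepsilon_g$. These statements concern stationary spectra. They do not describe populations during a sweep in real time.

\textbf{Tuning through the exceptional points}: The energy $E_*$ is a property of the surface, while $\kappa\propto g^{-1/3}$. For spin-polarized hydrogen, a vertical field gradient of $mg/\mu_B\approx1.8$~mT/m balances gravity. Partial compensation raises $\kappa$ and also lowers $\delta$. Thickness and gradient therefore control both coordinates of $h$, and even a weakly absorbing film can in principle be taken through successive exceptional points.

\section{Conclusions}

We have classified the restructuring of hydrogen GQS at a zero-energy resonance for every strength of the ripplon loss. There is one exceptional point per level, and the squared critical losses interlace the Airy zeros. Above the $N$th critical loss, the $N$ lowest levels are protected, and level $N+1$ takes over the role that Ref.~\cite{karakhanyan2025} assigns to the ground state.

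The suppression of the Zeldovich effect by absorption was found earlier for Coulomb spectra~\cite{kok1980,gal1996}. Double roots and the surface-wave root of Eq.~(\ref{F}) are known from ground-wave theory~\cite{fock1965,hill1980}. Rigorous work on the Airy operator with an imaginary potential and a nonnegative Robin parameter~\cite{grebenkov2016} corresponds to a ray in the $h$ plane that contains no exceptional point. To our knowledge, the proof that the list of exceptional points is complete and ordered as in Eq.~(\ref{interlace}), the proof of the rule (\ref{rule}) for all levels, and the bounds (\ref{bounds}) are new.

The analysis assumes a flat film and an absorptive operator that does not depend on energy over the gravitational scale. Within this description, the only input still needed to fix the regime for a given film is the number $\kappa$.

\end{document}
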